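# The Sharp Complexity Range for Machine Learning Forecast Intervals in Asset Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Ma, Neuhierl and Schilling (2025) find that pooled neural network and series forecasts of expected returns have the same limit distribution. They require a complexity of $o(\sqrt T)$, where $T$ is the number of periods, and leave over-parameterized models open. We show that the relevant benchmark is the number of assets $N$. Their expansion holds, with an explicit leading term, when the learner's effective degrees of freedom are $o(N)$. For convex symmetric classes and independent characteristics, this condition is necessary and sufficient for all adequately trained fits to obey it. The number of parameters is unrestricted. In particular, we obtain valid confidence intervals for random feature ridge regression and for arbitrarily wide two-layer networks with weight decay, however persistent the characteristics are.

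## 1 Introduction

Expected stock returns are now routinely estimated by fitting one flexible model to a panel of $N$ assets and $T$ periods (Gu, Kelly and Xiu, 2020). An investor who acts on such an estimate needs its standard error. Liao, Ma, Neuhierl and Schilling (2025, henceforth LMNS) supply one. Their main theorem says that the forecast error is, to first order, a time average of factor shocks, and that this average is the same for neural networks as for Fourier series.

That theorem requires $p\log(NT)=o(\sqrt T)$, where $p$ measures the size of the network. The network in their application has 4,641 parameters, while $\sqrt T<29$. The models of Kelly, Malamud and Zhou (2024) have more parameters than observations. LMNS pose inference in this "virtue of complexity" regime as an open question.

This paper determines how far their theorem extends. We obtain four results.

First, the expansion holds when the effective degrees of freedom are $o(N)$ (Theorem 1). This covers deep networks of arbitrary width whose weights are controlled in norm. The leading term has a closed form. With a stable cross-section, it is the portfolio's beta times the sample mean of the factor shocks.

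Second, three leading cases need no restriction on the serial dependence of characteristics (Theorem 2). The first contains the complexity range of LMNS whenever $T=O(N)$. The others are ridge regression with any number of features and two-layer networks of any width.

Third, the range is sharp (Theorem 3). For convex symmetric classes and independent characteristics, our condition is an equivalence. Beyond the threshold, standard classes admit no forecast at all that gives the LMNS interval its nominal coverage throughout the class.

Fourth, the closed-form standard error of LMNS remains valid for these larger models (Theorem 4). Its basis only has to approximate the betas, and may do so at any rate.

### Related Literature

LMNS is the closest paper. Its model follows Fan, Ke, Liao and Neuhierl (2022), who train a separate network in each period. Its proof uses Riesz representers, as in Chen and White (1999). We instead center the estimator at a target that depends on the realized common shocks. That idea is due to Andrews (2005), and Souza-Rodrigues (2016) applies it to kernel regression.

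If dates are read as subjects and assets as measurements, the panel becomes a repeated-measurement design. For that design, Cai and Yuan (2011) and Zhang and Wang (2016) establish the transition from sparse to dense sampling. The latter also give limit distributions for local linear smoothers. The exponent in our Hölder example is this known transition.

For deep networks with independent covariates, Yan, Yao and Zhou (2023) and Li (2026) obtain the squared-error rate $T^{-1}+(NT)^{-2s/(2s+d)}$, up to logarithms. These bounds do not give the distribution of the leading term. Li's central limit theorem concerns subsample ensembles, and assumes that their bias and nonlinear remainder are negligible. Barendse and Cheng (2026) allow unrestricted cross-sectional dependence of features, obtain pooled rates in terms of $T$, and use them to debias Sharpe ratios.

Our complexity measure and its symmetrization argument come from Liang, Rakhlin and Sridharan (2015). Splitting dependent data into independent groups follows Yu (1994) and Janson (2004). Ziemann, Tu, Pappas and Matni (2024) avoid the resulting loss of sample size under further conditions on the class. Theorem 3(iii) shows that the loss can be real in our setting.

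## 2 Forecast Confidence Intervals for Complex Models

### 2.1 The Model

Excess returns follow the conditional factor model of LMNS:
$$y_{i,t}=g(x_{i,t-1})+\beta(x_{i,t-1})'v_t+u_{i,t},\qquad i\le N,\ t\le T.$$
Here $x_{i,t-1}\in\mathbb R^d$ are characteristics, $v_t=f_t-\mathbb Ef_t\in\mathbb R^K$ are latent factor shocks, and $u_{i,t}$ is idiosyncratic. Put $n=NT$. A function $\hat g$ in a class $\mathcal G$ is trained on the pooled loss
$$Q(h)=\frac1n\sum_{i,t}\{y_{i,t}-h(x_{i,t-1})\}^2 .$$
For portfolio weights $w_i$, the target and its forecast are
$$z_{T+1|T}=\sum_iw_ig(x_{i,T}),\qquad \hat z_{T+1|T}=\sum_iw_i\hat g(x_{i,T}).$$
Limits are taken as $N,T\to\infty$ with $K$ fixed. The class, the dimension $d$ and the distributions may change with $(N,T)$.

### 2.2 The Structure of the Forecast Error

Let $\mathcal C$ be a σ-field containing all the factor shocks. The main case is $\mathcal C=\sigma(v_1,\dots,v_T)$. Writing $\mathcal L$ for a law, define
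$$\mu_t=\frac1N\sum_i\mathcal L(x_{i,t-1}\mid\mathcal C),\qquad \mu=\frac1T\sum_{t=1}^T\mu_t,\qquad \rho_t=\frac{d\mu_t}{d\mu}.$$
Let $\|\cdot\|$ be the $L^2(\mu)$ norm and $\|\cdot\|_n$ the root mean square over the training sample. Given $\mathcal C$, the expected pooled loss is minimized by
$$g_T(x)=g(x)+\frac1T\sum_{t=1}^T\rho_t(x)\beta(x)'v_t. \tag{2.1}$$
We call the cross-section *stable* if $\mu_t$ does not depend on $t$. In that case $g_T=g+\beta'\bar v$, where $\bar v=T^{-1}\sum_tv_t$.

The learner has $NT$ observations with which to estimate $g_T$. Its accuracy depends on how much noise it can fit. Let $\mathcal H=\{a(h-h'):h,h'\in\mathcal G,\ 0\le a\le1\}$, and for independent standard normal $\gamma_j$ define
$$\mathrm{df}(x_1,\dots,x_m)=\mathbb E_\gamma\sup_{k\in\mathcal H}\sum_{j=1}^m\{2\gamma_jk(x_j)-k(x_j)^2\}. \tag{2.2}$$
This is the expected fall in the residual sum of squares when $\mathcal H$ is fitted to pure noise.

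Assumption 3 splits the sample into $\tau$ groups, each nearly independent given $\mathcal C$. Independent observations have $\tau=1$, and geometric mixing gives $\tau=O(\log n)$. The *effective degrees of freedom* $D$ are the sum over groups of the expected value of (2.2). All assumptions are stated in Appendix A.2.

**Theorem 1.** *Let Assumptions 1–3 hold. Put $\kappa=1$ if the factor shocks are bounded or all $x_{i,t-1}$ have the same law given $\mathcal C$. Otherwise put $\kappa=\log T$. Then*
$$\|\hat g-g_T\|^2+\|\hat g-g_T\|_n^2=O_P\Big(\frac{\kappa D}{NT}\Big)+o_P(T^{-1}). \tag{2.3}$$
*If $\kappa D=o(N)$, then*
$$\hat z_{T+1|T}-z_{T+1|T}=\frac1T\sum_{t=1}^T\mathcal B_{t-1}v_t+o_P(T^{-1/2}),\qquad \mathcal B_{t-1}=\sum_iw_i\rho_t(x_{i,T})\beta(x_{i,T})'. \tag{2.4}$$
*If Assumption 5 also holds, then*
$$\sqrt{T/V}\,(\hat z_{T+1|T}-z_{T+1|T})\to^d\mathcal N(0,1),\qquad V=\frac1T\sum_t\mathcal B_{t-1}\mathrm{Cov}(v_t)\mathcal B_{t-1}'. \tag{2.5}$$

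*Proof.* See Appendix A.3.1.

The first implication concerns the leading term. LMNS define $\mathcal B_{t-1}$ through a Riesz representer for which they have no formula. In (2.4) it is explicit and does not involve $\mathcal G$. With a stable cross-section, the standard error is the portfolio's systematic volatility divided by $\sqrt T$.

The second implication concerns complexity. Let $H\ge\log n$ bound the logarithm of the number of sup-norm balls of radius $n^{-2}$ needed to cover $\mathcal G$. The covering assumption of LMNS gives $H=O(p\log n)$. Appendix A.3.1 verifies the following bounds.

| Class | Bound on $D$ | Sufficient for (2.4) when $\kappa=1$ |
|---|---|---|
| Subset of a $p$-dimensional linear space | $\tau p$ | $\tau p=o(N)$ |
| Entropy $H$, including the networks of LMNS | $C\tau H$ | $\tau H=o(N)$ |
| ReLU networks of depth $L$, any width, norm at most $R$ | $CR\sqrt{L\tau NT}$ | $R^2L\tau T=o(N)$ |

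In the last row, $|x|\le1$, biases enter through a constant input, and outputs are clipped. The norm is the product of the Frobenius norms of the layers. Neither the width nor the input dimension enters the bound.

As an example, let the cross-section be stable and geometrically mixing, with $g$ and $\beta$ Hölder of order $s$ on $[0,1]^d$. ReLU networks with entropy $T^{d/(2s)}$, up to logarithms, approximate $g_T$ within $o_P(T^{-1/2})$ (Schmidt-Hieber, 2020, Theorem 5 and Lemma 5). Hence (2.4) holds for every $s>0$ once $N\ge T^{d/(2s)}\log^Cn$. By comparison, entropy $o(\sqrt T)$ can give this accuracy over a Hölder ball only if $s>d$.

### 2.3 Persistent Characteristics and Over-Parameterized Models

Many characteristics move slowly, so $\tau$ may be large. The next theorem allows any serial dependence. Parts (b) and (c) concern a parametrized family $h_\theta$ trained on $Q(h_\theta)+\lambda|\theta|^2$, with $\lambda>0$. For these we suppose that some $\theta^\circ$, depending on the data only through the factor shocks, satisfies
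$$\|h_{\theta^\circ}-g_T\|^2+\lambda|\theta^\circ|^2=o_P(T^{-1}). \tag{2.6}$$

**Theorem 2.** *Let Assumptions 1 and 4 hold. In each case below, $\|\hat g-g_T\|_n=o_P(T^{-1/2})$ and (2.4) holds. Under Assumption 5, so does (2.5).*

*(a) General classes. Assumption 2 holds and $H^2+H\sqrt T=o(N)$. For a single asset, $H^2=o(N)$ suffices.*

*(b) Ridge regression. Here $h_\theta=\theta'\phi$ for any number of features, $\hat\theta$ minimizes the penalized loss, (2.6) holds, and*
$$d_\lambda\log N=o(N),\qquad d_\lambda=\sup_x\phi(x)'\{\mu(\phi\phi')+\lambda I\}^{-1}\phi(x).$$

*(c) Weight decay. Here $|x|\le1$ and $h_\theta(x)=\sum_{m=1}^Pa_m(b_m'x)_+$ for any width $P$. The penalized loss at $\hat\theta$ exceeds that at $\theta^\circ$ by at most $o_P(T^{-1})$, (2.6) holds, and $\lambda\sqrt n/(d\log n)\to\infty$.*

*Proof.* See Appendix A.3.2.

When $T=O(N)$, the LMNS condition $H=o(\sqrt T)$ implies the rate condition in (a).

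Part (b) covers the random feature ridge estimator of the virtue of complexity literature. Let $\phi=P^{-1/2}(\varphi(\cdot,\omega_m))_{m\le P}$, where $|\varphi|\le1$ and the $\omega_m$ are independent draws from a law $\pi$. Let the cross-section be stable. Suppose $g$ and each coordinate of $\beta$ have the form $\int a(\omega)\varphi(\cdot,\omega)\,d\pi$ with $\int a^2d\pi$ bounded.

Then $g_T$ has the same form, with some coefficient function $a_T$. As in Rahimi and Recht (2008), take $\theta^\circ_m=P^{-1/2}a_T(\omega_m)$. This makes the left side of (2.6) $O_P(1/P+\lambda)$. Since $d_\lambda\le1/\lambda$, the expansion holds whenever
$$P\gg T\qquad\text{and}\qquad \frac{\log N}{N}\ll\lambda\ll\frac1T .$$
The number of features has only a lower bound, and may exceed $NT$ by any amount.

The same sampling argument applies to (c) when $g$ and $\beta$ are mixtures of ReLU units with bounded total weight. It gives $P\gg T$ and $d\log n/\sqrt n\ll\lambda\ll1/T$.

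### 2.4 The Limits of the Expansion

LMNS state no condition linking complexity to $N$, but one is needed. Suppose characteristics are distinct and constant over time, and the class can take any values at those $N$ points. Least squares then predicts each asset by its own historical mean. The error contains $T^{-1}\sum_tu_{i,t}$, so (2.4) fails. In this example $\mathrm{df}=N$.

The next theorem shows that this boundary is general. Let $c_\alpha$ be the two-sided standard normal critical value.

**Theorem 3.**

*(i) The condition is exact. Let Assumption 1 hold with $w_i=1/N$. Let the $x_{i,t}$ be i.i.d., the $u_{i,t}$ i.i.d. $\mathcal N(0,1)$, and the arrays $x,u,v$ mutually independent. Let $\mathcal G$ be convex, symmetric, uniformly bounded and compact in sup norm. Suppose that $1\in\mathcal G$ and $\Pr(2g_T\in\mathcal G)\to1$. Take $D$ to be the expectation of (2.2) over the full training sample. Then (2.4) holds for every $\hat g$ satisfying Assumption 2 if and only if $D=o(N)$.*

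*(ii) No other forecast escapes it. Let $x_{i,t}\sim\mu$ and $v_t,u_{i,t}\sim\mathcal N(0,1)$, all independent. Take $\beta=1$ and forecast asset 1, so that $V=1$. Fix $a,c>0$. Let $\psi_1,\dots,\psi_q$ have disjoint supports, with $\mu(\psi_l^2)\le1/q$ and $\mu(\max_l|\psi_l|\ge1/2)\ge c$. Consider*
$$g=\ell+aT^{-1/2}\sum_l\sigma_l\psi_l,\qquad \ell\in[0,1],\quad\sigma\in\{-1,1\}^q .$$
*If $q\ge cN$, every sequence of forecasts $\tilde z$ satisfies*
$$\limsup\ \inf_{\ell,\sigma}\ \Pr\big(|\tilde z-z_{T+1|T}|\le c_\alpha\sqrt{V/T}\big)<1-\alpha .$$

*(iii) Persistence has a cost. Let $\tau$ divide $T$, let $\tau\le q\le N$, and let $\tau q/N\to\infty$. There are a model and a class satisfying Assumptions 1–5, with $\tau$ groups and $H=O(q\log n)$, for which exact least squares has $\sqrt T|\hat z_{T+1|T}-z_{T+1|T}|\to^P\infty$. This occurs both for a single asset and for equal weights.*

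*Proof.* See Appendix A.3.3.

Part (ii) matches the earlier examples.

- Indicators of $p$ equally likely cells show that $p=o(N)$ is necessary for linear classes.
- Smooth bumps on $q\asymp T^{d/(2s)}$ cubes keep $g$ in a Hölder ball. So $N/T^{d/(2s)}\to\infty$ is necessary there.
- With $q=T$ indicator characteristics and a constant, $g$ is linear with bounded coefficient norm. It is therefore also a ReLU network of bounded norm. So any dimension-free guarantee for these classes requires $T=o(N)$.

Part (iii) shows that $\tau H=o(N)$ cannot be improved in general by more than a logarithm. Taking $\tau=q$ shows the same for $H^2=o(N)$.

### 2.5 Constructing the Confidence Interval

Let $\Phi$ be a vector of basis functions. With $\hat e_{i,t}=y_{i,t}-\hat g(x_{i,t-1})$, set
$$\hat\Sigma=\frac1n\sum_{i,t}\Phi(x_{i,t-1})\Phi(x_{i,t-1})',\qquad c_t=\frac1N\sum_i\Phi(x_{i,t-1})\hat e_{i,t},\qquad \hat m_t=\Phi'\hat\Sigma^{-1}c_t .$$
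The closed-form standard error of LMNS is
$$\widehat{\mathrm{SE}}^2=\frac1{T^2}\sum_t\Big\{\sum_iw_i\hat m_t(x_{i,T})\Big\}^2 .$$
It is invariant to a change of basis, so we normalize $\mu(\Phi\Phi')=I$. Let $\xi=\sup_x|\Phi(x)|$, and let $\Pi$ be the $L^2(\mu)$ projection onto the span of $\Phi$.

**Theorem 4.** *Let Assumptions 1, 4 and 5 hold. Let $\hat g$ be covered by Theorem 2, or by Theorem 1 with $\kappa D=o(N)$. Suppose*
$$\xi^2\log N=o(N),\qquad \xi^2=o(T),\qquad \frac1T\sum_t\|(I-\Pi)(\rho_t\beta)\|^2\to0 .$$
*Then $T\,\widehat{\mathrm{SE}}^2/V\to^P1$, and $\hat z_{T+1|T}\pm c_\alpha\widehat{\mathrm{SE}}$ covers $z_{T+1|T}$ with probability tending to $1-\alpha$.*

*Proof.* See Appendix A.3.4.

LMNS require their Fourier basis to meet the same approximation conditions for $g$ as the network. Here the basis need not approximate $g$ at all.

## 3 Conclusion

Pooled learning estimates expected returns plus the realized average factor shock. When effective complexity is small relative to the number of assets, this shock is the only first-order error. One standard error then serves series estimators, deep networks and regularized over-parameterized models. When complexity is comparable to $N$, that conclusion fails in general.

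Two questions remain open. We do not derive the method-specific limit laws beyond the threshold, including those of interpolating fits. For nonconvex networks, we also assume rather than prove that training reaches the loss of a good approximation to $g_T$.

## References

Andrews, D. (2005). Cross-section regression with common shocks. *Econometrica* 73.

Barendse, S. and M. Cheng (2026). Sharpe ratio inference after machine learning. arXiv:2611.29747.

Boucheron, S., G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Cai, T. and M. Yuan (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. *Annals of Statistics* 39.

Chen, X. and H. White (1999). Improved rates and asymptotic normality for nonparametric neural network estimators. *IEEE Transactions on Information Theory* 45.

Fan, J., Z. Ke, Y. Liao and A. Neuhierl (2022). Structural deep learning in conditional asset pricing. Working paper.

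Golowich, N., A. Rakhlin and O. Shamir (2018). Size-independent sample complexity of neural networks. *COLT*.

Gu, S., B. Kelly and D. Xiu (2020). Empirical asset pricing via machine learning. *Review of Financial Studies* 33.

Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures & Algorithms* 24.

Kelly, B., S. Malamud and K. Zhou (2024). The virtue of complexity in return prediction. *Journal of Finance* 79.

Li, K. (2026). Generalized deep regression for repeated measurements. arXiv:2609.25605.

Liang, T., A. Rakhlin and K. Sridharan (2015). Learning with square loss: Localization through offset Rademacher complexity. *COLT*.

Liao, Y., X. Ma, A. Neuhierl and L. Schilling (2025). The uncertainty of machine learning predictions in asset pricing. arXiv:2503.00549.

Meir, R. and T. Zhang (2003). Generalization error bounds for Bayesian mixture algorithms. *Journal of Machine Learning Research* 4.

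Rahimi, A. and B. Recht (2008). Weighted sums of random kitchen sinks. *NeurIPS*.

Rudelson, M. (1999). Random vectors in the isotropic position. *Journal of Functional Analysis* 164.

Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Annals of Statistics* 48.

Souza-Rodrigues, E. (2016). Nonparametric regression with common shocks. *Econometrics* 4.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

Yan, S., F. Yao and H. Zhou (2023). Deep regression for repeated measurements. arXiv:2302.13908.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Annals of Probability* 22.

Zhang, X. and J.-L. Wang (2016). From sparse to dense functional data and beyond. *Annals of Statistics* 44.

Ziemann, I., S. Tu, G. Pappas and N. Matni (2024). Sharp rates in dependent learning theory: Avoiding sample size deflation for the square loss. arXiv:2402.05928.

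## A Technical Appendix

### A.1 Intuition

Let $\hat\mu_t$ be the empirical law of $x_{1,t-1},\dots,x_{N,t-1}$, and put $\hat\mu=T^{-1}\sum_{t\le T}\hat\mu_t$. Let $\langle\cdot,\cdot\rangle_n$ be the inner product associated with $\|\cdot\|_n$.

By (2.1), the remainder in (2.4) is exactly $\sum_iw_i(\hat g-g_T)(x_{i,T})$. The task is therefore to prove a rate of convergence to $g_T$. For any function $k$,
$$\langle k,y-g_T\rangle_n=\langle k,u\rangle_n+\frac1T\sum_tS_t(k)v_t, \tag{A.1}$$
where
$$S_t(k)=\hat\mu_t(k\beta')-\hat\mu(k\rho_t\beta')=(\hat\mu_t-\mu_t)(k\beta')-(\hat\mu-\mu)(k\rho_t\beta').$$
After centering at $g_T$, each factor shock is multiplied by a cross-sectional sampling error. This supplies the extra factor $N^{-1/2}$.

### A.2 Assumptions

Fix a constant $M\ge2$. Constants $C$ do not depend on $N$, $T$ or the number of parameters. Suprema are assumed measurable. We write $X$ for all characteristics and $v$ for all factor shocks.

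**Assumption 1 (Bounds and weights).** We have $|g|\le M$, $|\beta|\le M$ and $\mathbb E\exp(|v_t|^2/M^2)\le2$. In addition, one of the following holds.

(i) $|w_i|\le M/N$ for all $i$. The weights may depend on the data.

(ii) The weights are nonrandom and $\sum_i|w_i|\le M$. Relabeling the assets leaves the joint law of the data, $\hat g$ and $g_T$ unchanged.

Case (i) includes decile portfolios sorted on the forecasts. Case (ii) includes single assets, when assets are exchangeable and training ignores their labels.

**Assumption 2 (Fit).** The class $\mathcal G$ is nonrandom and bounded by $M$. The fit $\hat g\in\mathcal G$ is measurable with respect to the σ-field $\mathcal F$ generated by $\mathcal C$, the training sample and independent randomization. There is a $\mathcal C$-measurable $h^\circ\in\mathcal G$ with
$$\Delta:=\|h^\circ-g_T\|=o_P(T^{-1/2}),\qquad \eta:=\{Q(\hat g)-Q(h^\circ)\}_+=o_P(T^{-1}).$$

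Exact least squares has $\eta=0$, but a global minimum is not required. With a stable cross-section, $h^\circ$ can combine an $o(T^{-1/2})$ approximation of $g$ with an $o(1)$ approximation of $\beta$.

**Assumption 3 (Limited dependence).**

(i) Given $(x_{i,t-1},\mathcal C)$, the error $u_{i,t}$ has mean zero and $\mathbb E\exp(u_{i,t}^2/M^2)\le2$.

(ii) The indices $(i,t)$ split into nonrandom groups $I_1,\dots,I_\tau$. Given $\mathcal C$, the joint law of the pairs $(x_{i,t-1},u_{i,t})$ in $I_l$ is within total variation $\delta_l$ of the product of its marginals, where $\sum_l\delta_l\to0$. The constant $D_l$ bounds the conditional expectation of (2.2) under this product law, and $D=\sum_lD_l$.

(iii) The measure $\nu=N^{-1}\sum_i\mathcal L(x_{i,T}\mid\mathcal F)$ has a density with $\|d\nu/d\mu\|=O_P(1)$.

For conditionally independent assets with absolute regularity coefficients $b(\cdot)$, grouping dates modulo $\tau$ gives $\sum_l\delta_l\le nb(\tau)$ (Yu, 1994). Part (iii) holds for exogenous stationary Markov characteristics with a square-integrable transition density, such as a Gaussian AR(1) in fixed dimension.

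**Assumption 4 (Arbitrary persistence).** The paths $(x_{i,0},\dots,x_{i,T})$ are independent across $i$. The $v_t$ have mean zero and are independent of each other and of $X$. For all arrays $a$,
$$\mathbb E\Big[\exp\Big(\sum_{i,t}a_{it}u_{i,t}\Big)\,\Big|\,X,v\Big]\le\exp\Big(M\sum_{i,t}a_{it}^2\Big).$$
With $\mathcal C=\sigma(v)$, we have $\mu_t\le M\mu$ for all $t\le T+1$.

**Assumption 5 (Normality).** The $v_t$ are independent with mean zero, and $v$ is independent of $(\mathcal B_0,\dots,\mathcal B_{T-1})$. Also $\rho_t\le M$ and $\Pr(V\ge1/M)\to1$.

Several of these conditions are not listed by LMNS. They are boundedness, overlap across dates, independence of $v$ and $X$, weak cross-sectional dependence of $u$, approximation of $\beta$, and the conditions on weights.

### A.3 Proofs

We use three cited inequalities, in which the $\varepsilon_j$ are independent random signs.

- *Contraction* (Meir and Zhang, 2003). If $\varphi_j$ is $L_j$-Lipschitz, then for any function $b$,
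$$\mathbb E\sup_k\Big\{\sum_j\varepsilon_j\varphi_j(k_j)+b(k)\Big\}\le\mathbb E\sup_k\Big\{\sum_j\varepsilon_jL_jk_j+b(k)\Big\}.$$
- *Rudelson (1999).* For fixed vectors $z_1,\dots,z_N$ of any dimension,
$$\mathbb E\Big\|\sum_i\varepsilon_iz_iz_i'\Big\|_{\rm op}\le C\sqrt{\log N}\,\max_i|z_i|\,\Big\|\sum_iz_iz_i'\Big\|_{\rm op}^{1/2}.$$
- *Golowich, Rakhlin and Shamir (2018, Theorem 1).* Over ReLU networks of depth $L$ whose Frobenius norms have product at most $R$,
$$\mathbb E\sup_h\sum_j\varepsilon_jh(x_j)\le R\big(1+\sqrt{2L\log2}\big)\Big(\sum_j|x_j|^2\Big)^{1/2}.$$

The Bernstein, Efron–Stein and Gaussian Poincaré inequalities are as in Boucheron, Lugosi and Massart (2013).

**Lemma 1.** *Let $a\ge0$ be a function constructed from $\hat g$, $g_T$ and the data without using asset labels. Under Assumption 1, if $\hat\mu_{T+1}a=o_P(1)$, then $\sum_i|w_i|a(x_{i,T})=o_P(1)$.*

*Proof.* Case (i) is immediate. In case (ii), the $a(x_{i,T})$ are exchangeable. Let $E=\{\hat\mu_{T+1}a\le\epsilon\}$. Then
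$$\mathbb E\Big[1_E\sum_i|w_i|a(x_{i,T})\Big]=\sum_i|w_i|\,\mathbb E[1_E\,\hat\mu_{T+1}a]\le M\epsilon .$$
Since $\Pr(E)\to1$ for each $\epsilon>0$, Markov's inequality finishes the proof. ∎

Consequently, (2.4) follows from
$$\hat\mu_{T+1}|\hat g-g_T|=o_P(T^{-1/2}). \tag{A.2}$$
Under Assumption 5 the $\mathcal B_{t-1}$ are bounded. Lyapunov's theorem, applied conditionally on them, then turns (2.4) into (2.5).

#### A.3.1 Proof of Theorem 1

Write $k_j=k(x_j)$. Expectations inside a supremum treat $k$ as fixed.

**Lemma 2.** *Let $(x_j,e_j,u_j)$, $j\le m$, be independent. Suppose $|e_j|\le a_j+|u_j|$ for constants $a_j\ge0$, and $\mathbb E[\exp(u_j^2/M^2)\mid x_j]\le2$. Let $A\ge1$. Assume either that $\max_ja_j\le A$, or that the $x_j$ are identically distributed and $m^{-1}\sum_j\exp(a_j^2/A^2)\le2$. Then*
$$Z=\sup_{k\in\mathcal H}\sum_j\Big\{2(k_je_j-\mathbb Ek_je_j)+\tfrac14\mathbb Ek_j^2-\tfrac12k_j^2\Big\}$$
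*satisfies $\mathbb EZ\le CA^2\,\mathbb E\,\mathrm{df}(x_1,\dots,x_m)$.*

*Proof.* With $\varphi_j=2k_je_j-\frac38k_j^2$, the summand equals
$$(\varphi_j-\mathbb E\varphi_j)-\tfrac18(k_j^2+\mathbb Ek_j^2).$$
Use Jensen's inequality to replace the expectations by an independent copy of the sample. Swapping an observation with its copy changes the sign of the first bracket and preserves the second. Hence
$$\mathbb EZ\le2\,\mathbb E\sup_k\sum_j(\varepsilon_j\varphi_j-k_j^2/8).$$
On $|k_j|\le2M$, the function $\varphi_j$ has Lipschitz constant at most $L_j=2a_j+2|u_j|+\frac32M$. Contraction gives $\mathbb EZ\le2\,\mathbb EF(L)$, where
$$F(L)=\mathbb E_\varepsilon\sup_{k\in\mathcal H}\sum_j(\varepsilon_jL_jk_j-k_j^2/8).$$
The function $F$ is convex and even in each coordinate, so it is nondecreasing in each $|L_j|$. Convexity also gives $F(L)\le\frac12F(4a)+\frac12F(4|u|+3M)$.

We claim that both terms have expectation at most $\mathbb EF(CA(1+|\gamma|))$. We use the elementary bound
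$$\Pr(|\gamma_j|>s)\ge\sqrt{2/\pi}\,e^{-(1+s)^2/2},\qquad s\ge0. \tag{A.3}$$
It shows that, given the $x$'s, each $|u_j|$ is stochastically dominated by $2M(1+|\gamma_j|)$. This proves the claim for the second term. If $\max_ja_j\le A$, monotonicity proves it for the first.

In the identically distributed case, the decreasing rearrangement of $a$ satisfies $a_{(l)}\le A\sqrt{\log(2m/l)}$. Choose $s$ with $\Pr(|\gamma_j|>s)=l/m$. A binomial$(m,l/m)$ variable has median $l$, so $\mathbb E|\gamma|_{(l)}\ge s/2$. By (A.3),
$$a_{(l)}\le CA(1+\mathbb E|\gamma|_{(l)}).$$
The average of $F$ over the $x$'s is invariant under permutations of coordinates. Monotonicity and Jensen's inequality now prove the claim.

Convexity and Jensen's inequality also give $\mathbb EF(B(1+|\gamma|))\le\mathbb EF(3B|\gamma|)$. Finally, for $B\ge1/4$, substitute $k=4Bk'$. Then $k'\in\mathcal H$, so $\mathbb E_\gamma F(B|\gamma|)\le2B^2\,\mathrm{df}(x_1,\dots,x_m)$. ∎

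*Proof of the theorem.* Condition on $\mathcal C$. For $j=(i,t)$, put $e_j=y_{i,t}-h^\circ(x_{i,t-1})$ and $a_j=2M+M|v_t|$. Let $Z_l\ge0$ be the supremum in Lemma 2 for the group $I_l$. By Assumption 3(ii), outside an event of vanishing probability, every $Z_l$ equals its counterpart under the product law.

The choice $A=\max_ja_j$ has $\mathbb EA^2\le C\log T$, and $A\le C$ if the factors are bounded. For identically distributed characteristics, put $Y_l=|I_l|^{-1}\sum_{j\in I_l}\exp(a_j^2/C_0^2)$, with $C_0\ge1$ so large that $\mathbb EY_l\le2$. By Jensen's inequality, $A^2=C_0^2\max(1,\log_2Y_l)$ is admissible, and its mean is bounded. In every case, $\sum_lZ_l=O_P(\kappa D)$.

For fixed $k$, (2.1) gives $\mathbb E[\langle k,e\rangle_n\mid\mathcal C]=\mu\{k(g_T-h^\circ)\}\le\|k\|\Delta$. At $k=\hat g-h^\circ$, Assumption 2 therefore yields
$$\|k\|_n^2\le\eta+2\langle k,e\rangle_n\le\eta+2\|k\|\Delta+\frac1n\sum_lZ_l-\tfrac14\|k\|^2+\tfrac12\|k\|_n^2 .$$
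It follows that
$$\tfrac12\|k\|_n^2+\tfrac18\|k\|^2\le\eta+8\Delta^2+\frac1n\sum_lZ_l .$$
Since $\mathbb E[\|h^\circ-g_T\|_n^2\mid\mathcal C]=\Delta^2$, this proves (2.3). Lastly,
$$\mathbb E\big[\hat\mu_{T+1}|\hat g-g_T|\;\big|\;\mathcal F\big]=\nu|\hat g-g_T|\le\|d\nu/d\mu\|\,\|\hat g-g_T\| .$$
If $\kappa D=o(N)$, this is $o_P(T^{-1/2})$, and (A.2) follows. ∎

*Verification of the table.* Consider a group of $m\le n$ points. Over a $p$-dimensional linear space, the supremum in (2.2) is the squared length of a projection of $\gamma$. Its mean is at most $p$.

For a class of entropy $H$, replacing $h,h'$ by centers of the cover changes (2.2) by $O(1)$. Also $2\gamma'k-|k|^2\le(\gamma'k)^2/|k|^2$. At most $e^{2H}$ directions $k/|k|$ remain, so $\mathrm{df}\le CH$.

For networks, $\mathrm{df}\le4\,\mathbb E\sup_h\sum_j\gamma_jh(x_j)$. Condition on the $|\gamma_j|$ and remove the clipping by contraction. Positive homogeneity gives $|\gamma_j|h(x_j)=h(|\gamma_j|x_j)$. The cited network bound then gives $\mathrm{df}\le CR\sqrt{Lm}$. Sum over groups, using $\sum_l|I_l|^{1/2}\le\sqrt{\tau n}$. ∎

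#### A.3.2 Proof of Theorem 2

**Lemma 3.** *Let Assumptions 1 and 4 hold. Let $\mathcal K$ be a nonrandom class bounded by $2M$. Suppose it has a sup-norm $2n^{-2}$-net of size at most $e^{CH}$, where $H\ge\log n$. With probability tending to one, for all $k\in\mathcal K$ and $b\in\{T^{-1/2},2M\}$,*
$$|\langle k,y-g_T\rangle_n|\le CHn^{-1/2}(\|k\|_n+n^{-1}), \tag{A.4}$$
$$\hat\mu_{T+1}(|k|\wedge b)\le C(\|k\|_n+bH/N). \tag{A.5}$$

*Proof.* Since $\|y-g_T\|_n=O_P(1)$, it suffices to treat $k$ in the net. Put $\delta=\sqrt{H/N}$. Let $\zeta$ range over the $O(\log n)$ powers of two in $[1/(n\delta),(4M+2)/\delta]$, and set $k_\zeta=k1\{|k|\le\zeta\}$.

Consider the functions $k_\zeta^2$, $1\{|k|>\zeta\}$ and $|k|\wedge b$, and the coordinates of $k_\zeta\beta$ and $k_\zeta\rho_s\beta$ for $s\le T$. There are at most $e^{CH}$ of them. Apply Bernstein's inequality across assets at each date, and take a union bound. With probability tending to one, every such function $\psi$ satisfies
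$$|(\hat\mu_t-\mu_t)\psi|\le C(\delta\|\psi\|+\delta^2\|\psi\|_\infty),\qquad t\le T+1. \tag{A.6}$$
Averaging over dates gives the same bound for $\hat\mu-\mu$. We work on this event, which depends only on $X$.

Fix $k$, put $r=\|k\|_n+1/n$, and choose $\zeta\in[r/\delta,2r/\delta]$. Applying (A.6) to $k_\zeta^2$ gives $\|k_\zeta\|^2\le Cr\|k_\zeta\|+Cr^2$, so $\|k_\zeta\|\le Cr$. The second expression for $S_t$ and (A.6) then give
$$|S_t(k_\zeta)|\le C\delta r .$$

Next, $\hat\mu(|k|>\zeta)\le r^2/\zeta^2\le\delta^2$. Applying (A.6) to the indicator gives first $\mu(|k|>\zeta)\le C\delta^2$, and then $\hat\mu_t(|k|>\zeta)\le C\delta^2$ for every $t$. The first expression for $S_t$ and the Cauchy–Schwarz inequality give
$$|S_t(k-k_\zeta)|\le C\delta\{(\hat\mu_tk^2)^{1/2}+\|k\|_n\}.$$
Combining the two bounds, $T^{-1}\sum_t|S_t(k)|^2\le C\delta^2r^2$.

Given $X$, the two terms in (A.1) are therefore sub-Gaussian, with variance proxies $Cr^2/n$ and $CHr^2/n$. A union bound over the net proves (A.4).

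For (A.5), take $\psi=|k|\wedge b$, so that $\|\psi\|^2\le b\,\mu\psi$. Then (A.6) gives $\mu\psi\le2\hat\mu\psi+Cb\delta^2$ and $\hat\mu_{T+1}\psi\le C\mu\psi+Cb\delta^2$. Finally, $\hat\mu\psi\le\|k\|_n$. ∎

In parts (b) and (c), write $h^\circ=h_{\theta^\circ}$. In all three parts, put $k=\hat g-h^\circ$. Conditioning on $v$ and using Markov's inequality gives
$$\|h^\circ-g_T\|_n+\hat\mu_{T+1}|h^\circ-g_T|=o_P(T^{-1/2}).$$
It remains to show that $\|k\|_n$ and $\hat\mu_{T+1}|k|$ are $o_P(T^{-1/2})$.

*Part (a).* Assumption 2 gives
$$\|k\|_n^2\le\eta+2\|k\|_n\|h^\circ-g_T\|_n+2\langle k,y-g_T\rangle_n .$$
Apply (A.4) with $\mathcal K=\mathcal G-\mathcal G$. This yields $\|k\|_n=O_P(H/\sqrt n)+o_P(T^{-1/2})$, which is $o_P(T^{-1/2})$ when $H^2=o(N)$. If also $H\sqrt T=o(N)$, then (A.5) with $b=2M$ gives (A.2).

Without the latter condition, take $b=T^{-1/2}$. This gives $\hat\mu_{T+1}\min(\sqrt T|\hat g-g_T|,1)=o_P(1)$. Lemma 1 then proves (2.4) for a single asset.

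*Part (b).* Put $\tilde\phi=\{\mu(\phi\phi')+\lambda I\}^{-1/2}\phi$, so that $|\tilde\phi|^2\le d_\lambda$. Let $s_t=\mathbb E\|(\hat\mu_t-\mu_t)\tilde\phi\tilde\phi'\|_{\rm op}$. Symmetrization across assets and Rudelson's inequality give
$$s_t\le C\sqrt{d_\lambda\log N/N}\,\sqrt{M+s_t},\qquad\text{so}\qquad\max_{t\le T+1}s_t\to0. \tag{A.7}$$
Let $\vartheta=\hat\theta-\theta^\circ$ and $J^2=\|k\|^2+\lambda|\vartheta|^2$. By (A.7) and its average over dates, with probability tending to one,
$$\tfrac12J^2\le\|k\|_n^2+\lambda|\vartheta|^2\le2J^2,\qquad \hat\mu_{T+1}k^2\le(M+1)J^2 .$$

Independence across assets gives $\mathbb E\sum_m|S_t(\tilde\phi_m)|^2\le Cd_\lambda/N$. By (A.1), the quantity $S=|\langle\tilde\phi,y-g_T\rangle_n|$ thus has $\mathbb ES^2\le Cd_\lambda/n=o(1/T)$. The normal equations give
$$\|k\|_n^2+\lambda|\vartheta|^2=\langle k,y-h^\circ\rangle_n-\lambda\vartheta'\theta^\circ\le CJ\big(S+\|h^\circ-g_T\|_n+\sqrt\lambda\,|\theta^\circ|\big).$$
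Hence $J=o_P(T^{-1/2})$, which proves both required bounds.

*Part (c).* Let $\mathcal U$ be the symmetric convex hull of the units $\{(b'x)_+:|b|\le1\}$. Then $h_\theta\in|\theta|^2\mathcal U$. Lemma 3, applied to the single units with $H=d\log n$, gives
$$S:=\sup_{h\in\mathcal U}|\langle h,y-g_T\rangle_n|=O_P(d\log n/\sqrt n)=o_P(\lambda).$$
Comparing the penalized losses gives
$$\|\hat g-g_T\|_n^2+\lambda|\hat\theta|^2\le\|h^\circ-g_T\|_n^2+\lambda|\theta^\circ|^2+2S(|\hat\theta|^2+|\theta^\circ|^2)+o_P(T^{-1}).$$
Therefore $\|k\|_n=o_P(T^{-1/2})$, and $k\in R\,\mathcal U$ with $R=|\hat\theta|^2+|\theta^\circ|^2=o_P(1/(\lambda T))$.

Let $U_t=\sup_{h\in\mathcal U}\big|(\hat\mu_t-\mu_t)|h|\big|$. Symmetrization and two applications of contraction give $\mathbb EU_t\le C/\sqrt N$. Since $\mu_{T+1}\le M\mu$,
$$\hat\mu_{T+1}|k|\le M\|k\|_n+R\Big(U_{T+1}+\frac MT\sum_{t\le T}U_t\Big).$$
The last term is $o_P(1/(\lambda T\sqrt N))$. This is $o_P(T^{-1/2})$ because $\lambda\sqrt n\to\infty$. ∎

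#### A.3.3 Proof of Theorem 3

*Part (i).* Sufficiency is Theorem 1 with $\tau=\kappa=1$. For necessity, suppose that every fit satisfying Assumption 2 obeys (2.4). We work on the event $2g_T\in\mathcal G$ and take $h^\circ=g_T$. Off that event, set $h^\circ$ and the fits below to zero.

*Step 1: two admissible fits.* Put $e=y-g_T$ and
$$W(e)=\max_{k\in\mathcal G/4}\sum_j(2e_jk_j-2k_j^2),\qquad b=\min\big\{\sqrt{W(e)/(3n)},\,1/4\big\}.$$
Let $k$ attain the maximum. Both functions $h_\pm=g_T+k\pm b$ lie in $\mathcal G$, and
$$n\{Q(h_\pm)-Q(g_T)\}\le-W(e)+3nb^2+\frac1n\Big(\sum_je_j\Big)^2\le\frac1n\Big(\sum_je_j\Big)^2 .$$
Given $v$, the $e_j$ are independent and their sum has mean zero. The right side is therefore $O_P(1)$, and both fits satisfy Assumption 2. Their forecasts differ by $2b$. So $b=o_P(T^{-1/2})$, which means $W(e)=o_P(N)$.

*Step 2: removing the factors.* Write $e=u+\chi$, where $\chi$ is a function of $(X,v)$. Since $W$ is even and $u$ is symmetric, $W(u-\chi)$ has the same law as $W(u+\chi)$. Convexity gives $W(u)=o_P(N)$. Here $\mathcal H=2\mathcal G$, so substituting $k=8k'$ gives
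$$Y:=\max_{k\in\mathcal H}\sum_j(2u_jk_j-k_j^2)\le8W(u)=o_P(N).$$
Note that $\mathbb EY=D$.

*Step 3: concentration.* We show that $\mathrm{Var}(Y)\le CD$. Let $\hat k$ attain $Y$. Shrinking $\hat k$ cannot raise the objective, so $\sum_j\hat k_j^2\le Y$. The gradient of $Y$ in $u$ is $2\hat k$. The Gaussian Poincaré inequality therefore gives $\mathbb E\,\mathrm{Var}(Y\mid X)\le4D$.

Now consider $\mathbb E[Y\mid X]=\mathrm{df}$. Replace $x_j$ by an independent copy $x'$, attach a fresh normal multiplier to it, and use $\hat k$ as a candidate in the new supremum. This shows that $\mathrm{df}$ falls by at most $\mathbb E_u[2u_j\hat k_j+\hat k(x')^2]$. The Efron–Stein and Cauchy–Schwarz inequalities give
$$\mathrm{Var}(\mathrm{df})\le8D+8M^2n\,\mathbb E\|\hat k\|^2 .$$
Lemma 2 with $e_j=0$ gives $n\mathbb E\|\hat k\|^2\le2\mathbb E\sum_j\hat k_j^2+CD\le CD$. Thus $\mathrm{Var}(Y)\le CD$.

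If $D\ge cN$ along a subsequence, Chebyshev's inequality gives $\Pr(Y\ge cN/2)\to1$ along it. This contradicts Step 2.

*Part (ii).* Draw $\ell$ and $\sigma$ uniformly and independently, and reveal $f_t=\ell+v_t$ to the forecaster. Given the data, $\ell$ is independent of $\sigma$ and has the law $\mathcal N(\bar f,1/T)$ truncated to $[0,1]$. Removing the truncation changes the average coverage by $o(1)$.

Put $G(s)=\Pr(|\gamma-s|\le c_\alpha)$ for standard normal $\gamma$, and $m=\sqrt T(\tilde z-\bar f)$. The average coverage is
$$\mathbb E\,G\Big(m-a\sum_l\sigma_l\psi_l(x_{1,T})\Big)+o(1).$$
The function $G$ is strictly decreasing in $|s|$, and $G(0)=1-\alpha$.

Condition on a value of $x_{1,T}$ with $|\psi_l(x_{1,T})|\ge1/2$, on $f$, and on all signs except $\sigma_l$. Let $p_\pm$ be the densities of the remaining data under $\sigma_l=\pm1$. Their Kullback–Leibler divergence is $2a^2N\mu(\psi_l^2)\le2a^2/c$. By Tsybakov (2009, Lemma 2.6),
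$$\int\min(p_+,p_-)\ge\tfrac12e^{-2a^2/c}.$$
For any $m$, one of the two numbers $|m\pm a\psi_l(x_{1,T})|$ is at least $a/2$. The average coverage is therefore at most
$$1-\alpha-\tfrac c4\,e^{-2a^2/c}\{G(0)-G(a/2)\}+o(1).$$

*Part (iii).* Let $g=0$, $\beta=1$ and $u=0$, and let the $v_t$ be independent random signs. Divide the dates into consecutive blocks of length $\tau$. Date $T+1$ then starts a new block.

In each block, each asset independently draws a label $c$ uniform on $\{1,\dots,n^3\}$ and a phase $U$ uniform on $\mathbb Z_\tau$. Set $x_{i,t-1}=(c,\,U+t\bmod\tau)$. The cross-section is stable, and grouping dates modulo $\tau$ gives independence within each group. With probability tending to one, all labels are distinct.

Choose $A\to\infty$ with $A^2=o(\tau q/N)$, and put $b=A/\sqrt T$. Since $\tau q/N\le T$, we have $b\to0$. Define a finite class $\mathcal G_1$ as follows. A member is specified by $q$ distinct labels $c_l$, phases $U_l$, and one pattern $\pi\in\{-1,1\}^{\mathbb Z_\tau}$. It equals $\pi(s-U_l)$ at each point $(c_l,s)$, and equals $b$ elsewhere.

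Let $\mathcal G$ consist of $\mathcal G_1$ and the constants in $[-1,1]$. Since $|\mathcal G_1|\le2^\tau(n^3\tau)^q$, we have $H=O(q\log n)$. Also $g_T=\bar v\in\mathcal G$. If ties are broken by a fixed ordering of $\mathcal G_1$, all the assumptions hold.

The best constant has residual sum of squares $n(1-\bar v^2)$. Some member of $\mathcal G_1$ fits $q$ assets exactly throughout the first block, by taking $\pi$ to be the factor path in that block. Its residual sum of squares is at most
$$n(1-\bar v^2)+n(b-\bar v)^2-\tau q(1-b)^2 .$$
The middle term is $O_P(NA^2)=o_P(\tau q)$. So least squares selects a member of $\mathcal G_1$ with probability tending to one.

The forecast-date labels are independent of that choice. They avoid its $q$ labels with probability at least $1-Nq/n^3$. On that event every asset receives the forecast $b$, and $\sqrt Tb\to\infty$. ∎

#### A.3.4 Proof of Theorem 4

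Put $m_t=\rho_t\beta'v_t$ and $c_t^\circ=\mu_t(\Phi\beta')v_t$. Then $\Phi'c_t^\circ=\Pi m_t$, so $|c_t^\circ|\le C|v_t|$. The argument for (A.7) gives
$$\|\hat\Sigma-I\|_{\rm op}=o_P(1),\qquad\|\hat\mu_{T+1}\Phi\Phi'\|_{\rm op}=O_P(1).$$
Decompose
$$c_t-c_t^\circ=(\hat\mu_t-\mu_t)(\Phi\beta')v_t+\frac1N\sum_i\Phi(x_{i,t-1})u_{i,t}+\hat\mu_t\{\Phi(g-\hat g)\}.$$
The first two terms have mean square at most $C\xi^2/N$. The time average of the squared third term is at most $\xi^2\|\hat g-g\|_n^2$. This is $O_P(\xi^2/T)$, because $\mathbb E\|g_T-g\|_n^2\le C/T$ and $\|\hat g-g_T\|_n=o_P(T^{-1/2})$. Therefore
$$\frac1T\sum_t\hat\mu_{T+1}(\hat m_t-\Pi m_t)^2=o_P(1).$$
In addition,
$$\mathbb E\,\frac1T\sum_t\hat\mu_{T+1}(m_t-\Pi m_t)^2\le\frac CT\sum_t\|(I-\Pi)(\rho_t\beta)\|^2\to0 .$$
Apply Lemma 1 to $a=T^{-1}\sum_t(\hat m_t-m_t)^2$. With the Cauchy–Schwarz inequality, this gives
$$\frac1T\sum_t\Big\{\sum_iw_i\hat m_t(x_{i,T})-\mathcal B_{t-1}v_t\Big\}^2=o_P(1).$$
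Chebyshev's inequality, applied given the $\mathcal B$'s, yields $T^{-1}\sum_t(\mathcal B_{t-1}v_t)^2=V+o_P(1)$. Hence $T\,\widehat{\mathrm{SE}}^2/V\to^P1$, and the coverage statement follows from (2.5). ∎
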